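\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EG}{\underline{E}G}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Dirac}{\mathsf{D}}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A direct proof of Spanier--Whitehead duality for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
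\subjclass[2020]{46L80; 19K35, 46L85, 55P25}
\keywords{Spanier--Whitehead duality, Baum--Connes conjecture, gamma element.}

\begin{abstract}
Let $G$ be a discrete group with a $\gamma$-element and a cocompact universal
proper space $\EG$. Nishikawa and Proietti showed that the strong Baum--Connes
conjecture for $G$ is equivalent to a canonical duality in $\KK$-theory between
$C^*_r(G)$ and $C_0(\EG)\rtimes G$. We give a short proof which uses neither the
Baum--Connes isomorphism for proper coefficients nor the universal coefficient
theorem. It rests on two Hilbert modules where the cutoff projection acts with
rank one, and on the homotopy between the two projections $\EG\times\EG\to\EG$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A finite complex inside a sphere determines the stable homotopy type of its
complement. This duality of Spanier and Whitehead \cite{SW} can be expressed by a
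unit, a counit and two triangle identities, and in that form it makes sense in
Kasparov's category of $C^*$-algebras. Examples there include Poincar\'e duality
for manifolds \cite{Kas} and for noncommutative tori \cite{Con}, and the dualities
for Cuntz--Krieger algebras \cite{KP} and for boundary actions of hyperbolic
groups \cite{Eme}. A general account is given in \cite{KSch}.

For a countable discrete group $G$ whose universal proper space $\EG$ has a
$G$-compact model, Nishikawa and Proietti related this notion to the Baum--Connes
conjecture.

\begin{theorem*}[\cite{NP}]
If $G$ has a $\gamma$-element, then the following are equivalent:
\begin{itemize}
\item the canonical unit makes $C_0(\EG)\rtimes G$ a Spanier--Whitehead $K$-dual
of $C^*_r(G)$;
\item the strong Baum--Connes conjecture holds for $G$.
\end{itemize}
\end{theorem*}

The purpose of this note is to prove the theorem from the basic formalism of
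equivariant $\KK$-theory. The idea is as follows. Each proper algebra $Q$ carries
a class $s_Q$, defined by the regular representation and an action of $C_0(\EG)$
on $Q$. If $\gamma$ factors through the proper algebra $P$, then $C_0(\EG)\otimes P$
has two such actions, one on each factor. They are homotopic, so they define the
same class. Passing from one to the other removes $P$ from the harder triangle
identity, and what remains is a one-line computation.

\subsection{Duality in the Kasparov category}

All $C^*$-algebras are separable, tensor products are minimal, crossed products
are reduced, and $\KK$-classes are even. We write the Kasparov product as a
composition $\circ$, read from right to left, and the exterior product as
$\otimes$.

\begin{definition}
Fix $\delta\in\KK(\C,B\otimes A)$. For $d\in\KK(A\otimes B,\C)$ put
\[
\Lambda_A(d)=(d\otimes1_A)\circ(1_A\otimes\delta),\qquad
\Lambda_B(d)=(1_B\otimes d)\circ(\delta\otimes1_B).
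\]
The algebras $A$ and $B$ are \emph{Spanier--Whitehead $K$-dual}, with unit $\delta$
and counit $d$, if $\Lambda_A(d)=1_A$ and $\Lambda_B(d)=1_B$.
\end{definition}

It follows formally that $\delta$ and $d$ then induce mutually inverse maps between
$K^*(B)$ and $K_*(A)$. So this is the definition in \cite{NP}, with the factors of
$\delta$ ordered so that no flips appear. For any $d,d'\in\KK(A\otimes B,\C)$ we have
\begin{equation}\label{eq:formal}
d'\circ(\Lambda_A(d)\otimes1_B)=d\circ(1_A\otimes\Lambda_B(d')),
\end{equation}
since both sides equal $(d\otimes d')\circ(1_A\otimes\delta\otimes1_B)$.

\subsection{The assembly map and the canonical unit}

From now on $X$ is a locally compact, second countable, $G$-compact model of $\EG$.
Thus every proper $G$-space admits a $G$-map to $X$, unique up to $G$-homotopy
\cite{BCH}. We set
\[
C=C_0(X),\qquad A=C^*_r(G),\qquad B=C\rtimes G .
\]
The canonical unitaries of a crossed product are written $u_g$, and $\jmath$ is
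reduced descent. Choose a nonnegative $c\in C_c(X)$ with $\sum_g g(c)^2=1$. The
\emph{cutoff projection} $p=\sum_g c\,u_g\,c\in B$ defines a class
$p\in\KK(\C,B)$, and the assembly map with coefficients in $D$ is
\[
\mu_D\colon\KK^G(C,D)\to\KK(\C,D\rtimes G),\qquad \mu_D(y)=\jmath(y)\circ p .
\]
Let $\Delta\colon B\to B\otimes A$ be the homomorphism $fu_g\mapsto fu_g\otimes u_g$.

\begin{definition}
The \emph{canonical unit} is $\delta=[\Delta(p)]\in\KK(\C,B\otimes A)$. The group
$G$ \emph{has Spanier--Whitehead duality} if $A$ and $B$ are dual with this unit.
\end{definition}

\subsection{The \texorpdfstring{$\gamma$}{gamma}-element}

A $G$-algebra $Q$ is \emph{over} a $G$-space $Y$ if it is given a nondegenerate
equivariant homomorphism from $C_0(Y)$ to the centre of $M(Q)$, called the
\emph{structure map}. Pulling back functions along a $G$-map $Y\to X$ then makes
$Q$ an algebra over $X$. We call $Q$ \emph{proper} if it is an algebra over some
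proper $G$-space, or equivalently over $X$. Proper algebras may be $\Z/2$-graded,
with structure map of degree zero.

\begin{definition}[cf.\ \cite{Kas,Tu,NP}]\label{def:gamma}
A \emph{$\gamma$-element} is an idempotent $\gamma\in\KK^G(\C,\C)$ such that
\begin{enumerate}
\item $\Res_G^F(\gamma)=1$ for all finite subgroups $F\subseteq G$;
\item $\gamma=\alpha\circ\beta$ with $\beta\in\KK^G(\C,P)$,
$\alpha\in\KK^G(P,\C)$ and $P$ proper.
\end{enumerate}
Given $\gamma$, the \emph{strong Baum--Connes conjecture} is the equality
$\jmath(\gamma)=1_A$.
\end{definition}

In \cite{NP} idempotency is listed as a property of $\gamma$ rather than as an
axiom. The existence hypothesis is the same either way (Remark~\ref{rem:idem}).

When $\gamma$ exists, the source $P_\C$ of the Dirac morphism
$\Dirac\in\KK^G(P_\C,\C)$ is the summand of $\C$ cut out by $\gamma$
\cite[Sections 7 and 8]{MN}. That is, there is $\eta\in\KK^G(\C,P_\C)$ with
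\begin{equation}\label{eq:dirac}
\eta\circ\Dirac=1_{P_\C},\qquad \Dirac\circ\eta=\gamma .
\end{equation}
This description is needed only for the assertion about $P_\C$ in
Theorem~\ref{thm:A}.

\subsection{Earlier arguments}

The proof in \cite{NP} computes $\Lambda_A$ on cycles built with Kasparov's
technical theorem. It obtains $\Lambda_B$ from the theorem that $\mu_Q$ is an
isomorphism for proper $Q$ \cite{GHT,CEM}. The passage from duality back to the
strong conjecture uses the universal coefficient theorem and a description of the
dualizable objects of the bootstrap class. Two other routes to the duality are
given in the same paper. One goes through cycles with property $(\gamma)$
\cite{Nis} and the localization theory of \cite{MN}. The other goes through the
Kasparov duals of Emerson and Meyer \cite{EM}. Both again invert the assembly map
for algebras that are proper or built from proper ones.

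Our proof of the theorem uses none of these results. In every Kasparov product
that we compute on cycles, one of the two operators is zero. The converse follows
at once from \eqref{eq:formal}.

Several ingredients are borrowed. The counit is that of \cite{NP}, as is the
passage to the summand $P_\C\rtimes G$. The class $s_Q$ goes back to
\cite[Chapter 15]{GHT}. The isometry in Lemma~\ref{lem:rank}(a) appears in
\cite{Nis,NP}, and a unitary like the one in Lemma~\ref{lem:nat}(b) appears in
\cite[Section 1.2]{Nis2}. The homotopy between the projections $X\times X\to X$ is
a familiar tool in the subject \cite{BCH,KSk,MN}. Our contribution is to apply it
directly to $s_Q$, where it replaces the isomorphism theorem for proper
coefficients.

\subsection{Main results}

The following three statements are due to Nishikawa and Proietti and are lettered
as in \cite{NP}. Corollary~\ref{cor:B} is the theorem quoted above.

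\begin{theoremA}\label{thm:A}
If $G$ has a $\gamma$-element, there is $d\in\KK(A\otimes B,\C)$ with
\[
\Lambda_A(d)=\jmath(\gamma),\qquad \Lambda_B(d)=1_B .
\]
Moreover, $P_\C\rtimes G$ and $C_0(\EG)\rtimes G$ are Spanier--Whitehead $K$-dual.
\end{theoremA}

\begin{corollaryA}\label{cor:B}
For a group with a $\gamma$-element, Spanier--Whitehead duality is equivalent to
the strong Baum--Connes conjecture.
\end{corollaryA}

\begin{corollaryA}\label{cor:C}
Spanier--Whitehead duality holds for every a-T-menable group with a $G$-compact
model of $\EG$.
\end{corollaryA}

The further results of \cite{NP} in which no $\gamma$-element is assumed, such as
the variant for $(\gamma)$-elements, are not treated here.

\section{General framework}

Crossed products, and non-equivariant classes between them, always carry the
trivial $G$-action. In particular this applies to $A$, $B$, $p$ and $\delta$.

Recall descent from \cite{Kas}. If $y\in\KK^G(D,D')$ is given by the cycle
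$(\cE,T)$, then $\jmath(y)$ is given by the module $\cE\rtimes G$. It is spanned by
symbols $\xi u_k$ with $\xi\in\cE$ and $k\in G$, where
\[
\langle\xi u_k,\xi'u_l\rangle=u_k^*\langle\xi,\xi'\rangle u_l,\qquad
(au_g)\cdot\xi u_k=a\,g(\xi)\,u_{gk}\quad(a\in D),
\]
and the operator is $\xi u_k\mapsto(T\xi)u_k$. Descent is a functor. For a
non-equivariant class $z$ we have $\jmath(z\otimes y)=z\otimes\jmath(y)$, and in
particular $\jmath(z)=z\otimes1_A$.

Let $e\in\KK^G(C,B)$ be given by the Hilbert $B$-module $B$, with $C$ and $G$ acting
by left multiplication and with the zero operator. The formulas above show that
$\jmath(e)=[\Delta]$, so
\begin{equation}\label{eq:delta}
\delta=\jmath(e)\circ p .
\end{equation}
Since $X$ is proper, $B$ is nuclear and equals the full crossed product. The dual
Green--Julg isomorphism \cite[20.2.7]{Bla}, which is the correspondence between
covariant pairs and their integrated forms, therefore says that
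\begin{equation}\label{eq:GJ}
\KK(E\otimes B,D)\to\KK^G(E\otimes C,D),\qquad z\mapsto z\circ(1_E\otimes e),
\end{equation}
is bijective whenever $G$ acts trivially on $E$ and $D$.

The next fact is standard. It is immediate if $\gamma$ is defined, as in
\cite{Tu}, by asking that its pullback to $X$ be $1$. We derive it from
Definition~\ref{def:gamma} for completeness.

\begin{lemma}\label{lem:gamma}
If $\gamma$ is a $\gamma$-element, then $1_C\otimes\gamma=1_C$.
\end{lemma}

\begin{proof}
For an invariant locally closed set $Y\subseteq X$ put $N(Y)=\KK^G(C,C_0(Y))$, a
module over $\KK^G(\C,\C)$. It suffices to show that the idempotent $z=1-\gamma$
annihilates $N(X)$.

If $Y$ has a $G$-map to $G/F$ with $F$ finite, then $Y=G\times_FY_0$ and
$1_{C_0(Y)}\otimes z$ is induced from $1_{C_0(Y_0)}\otimes\Res_G^F(z)=0$. Hence
$z$ annihilates $N(Y)$.

Next let $V\subseteq Y$ be open and invariant. The restriction map
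$C_0(Y)\to C_0(Y\setminus V)$ has a completely positive contractive section $t$
\cite{CE}. Choose $\chi\in C_c(X,[0,1])$ with $\chi c=c$. Then
$f\mapsto\sum_g g\bigl(c^2\,t(\chi\,g^{-1}(f))\bigr)$, a finite sum for $f$ of compact
support, defines an equivariant section of the same kind. So
$N(V)\to N(Y)\to N(Y\setminus V)$ is exact \cite{BS}. An idempotent which
annihilates the outer terms also annihilates the middle one.

Finally, $X$ is a finite union of invariant open sets, each with a $G$-map to some
$G/F$ with $F$ finite. Adding them one at a time completes the proof.
\end{proof}

\subsection{The class attached to a proper algebra}

Let $Q$ be an algebra over $X$. We let $G$ and $(Q\rtimes G)\otimes C$ act on the
Hilbert $Q$-module $\ell^2(G,Q)$ by
\begin{equation}\label{eq:sigma}
(g\xi)(h)=g\bigl(\xi(g^{-1}h)\bigr),\qquad
\bigl(\sigma_Q(qu_k\otimes f)\xi\bigr)(h)=f\,h(q)\,\xi(hk).
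\end{equation}
Thus $\sigma_Q$ combines the right regular representation of $Q\rtimes G$ with the
central action of $C$, and it is equivariant. Properness gives
\begin{equation}\label{eq:decay}
\|f\,h(q)\|\to0\quad\text{as }h\to\infty,
\end{equation}
as one sees by taking $f\in C_c(X)$ and $q\in C_c(X)Q$. Hence $\sigma_Q$ takes values
in the compact operators. With the zero operator it defines a class
\[
s_Q\in\KK^G\bigl((Q\rtimes G)\otimes C,\;Q\bigr).
\]

There are two ways of pairing $p$ with a class of this kind, and in both $p$ acts
with rank one.

\begin{lemma}\label{lem:rank}
For every algebra $Q$ over $X$ we have
\[
\textup{(a)}\ \ \jmath(s_Q)\circ(1_{Q\rtimes G}\otimes p)=1_{Q\rtimes G},\qquad\qquad
\textup{(b)}\ \ s_C\circ(p\otimes1_C)=1_C .
\]
\end{lemma}

\begin{proof}
(a) The module of $\jmath(s_Q)$ is $\ell^2(G,Q)\rtimes G=\ell^2(G,Q\rtimes G)$. On it
$Q\rtimes G$ and $C$ act as in \eqref{eq:sigma}, and $u_g\in M(B)$ sends $\xi$ to
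$h\mapsto u_g\,\xi(g^{-1}h)$. So $p$ acts as the matrix
$(c\,u_hu_l^*\,c)_{h,l}=vv^*$, where $v$ is the column $(c\,u_h)_h$. Since
$v^*v=\sum_h h^{-1}(c)^2=1$ strictly, $v$ is a unitary from $Q\rtimes G$ onto the
range of $p$. It intertwines the left actions of $Q\rtimes G$, because
$h(q)\,c\,u_{hk}=c\,u_h\,qu_k$.

(b) By \eqref{eq:sigma}, the element $p=\sum_g c\,g(c)u_g$ of $C\rtimes G$ acts on
$\ell^2(G,C)$ as the matrix $(h(c)\,l(c))_{h,l}=ww^*$, where $w$ is the column
$(h(c))_h$. This column is $G$-invariant and $w^*w=1$. Hence $w$ is an equivariant
isomorphism of Hilbert $C$-bimodules from $C$ onto the range of $p$.
\end{proof}

For algebras $Q,Q'$ over $X$, call a cycle $(\cE,T)$ for $\KK^G(Q,Q')$
\emph{$C$-linear} if $(fq)\xi=(q\xi)f$ for all $f\in C$, $q\in Q$ and $\xi\in\cE$.

\begin{lemma}\label{lem:nat}
Let $Q$ and $Q'$ be algebras over $X$.
\begin{enumerate}
\item[(a)] The class $s_Q$ does not depend on the structure map of $Q$.
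\item[(b)] If $y\in\KK^G(Q,Q')$ is given by a $C$-linear cycle, then
$s_{Q'}\circ(\jmath(y)\otimes1_C)=y\circ s_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two structure maps are central, so they commute and together make $Q$ an
algebra over $X\times X$. Then $Q[0,1]$ is an algebra over $X\times X\times[0,1]$. A
$G$-homotopy between the two projections $X\times X\to X$ makes $Q[0,1]$ an algebra
over $X$, with the two given structure maps at the endpoints. The restriction of
$\sigma_{Q[0,1]}$ to $(Q\rtimes G)\otimes C$ is a homotopy between the two versions
of $\sigma_Q$.

(b) Let $(\cE,T)$ be the cycle. The class $y\circ s_Q$ is given by $\ell^2(G,\cE)$,
with the actions \eqref{eq:sigma} and the operator $T$ in each coordinate. For the
other class, use the equivariant unitary
\begin{align*}
\bigl((\cE\rtimes G)\otimes C\bigr)\otimes_{\sigma_{Q'}}\ell^2(G,Q')
&\longrightarrow\ell^2(G,\cE),\\
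(\xi u_k\otimes f)\otimes\zeta&\longmapsto\bigl(h(\xi)\,f\,\zeta(hk)\bigr)_h .
\end{align*}
By $C$-linearity it carries the left action to \eqref{eq:sigma}, and it carries the
operator to the diagonal operator $(h(T))_h$. The difference of the two operators,
multiplied by $qu_k\otimes f$, is a shift followed by the diagonal operator with
entries $(h(T)-T)\,f\,h(q)$. These entries are compact by the definition of an
equivariant cycle, and they tend to zero by \eqref{eq:decay}. So the two cycles
are compact perturbations of each other.
\end{proof}

\subsection{The duality argument}

Let $\gamma=\alpha\circ\beta$ be a $\gamma$-element, factoring through the proper
algebra $P$. Put
\[
\tilde d=\alpha\circ s_P\circ(\jmath(\beta)\otimes1_C)\in\KK^G(A\otimes C,\C).
\]
By \eqref{eq:GJ} there is a unique $d\in\KK(A\otimes B,\C)$ with
$d\circ(1_A\otimes e)=\tilde d$.

\begin{proposition}\label{prop:main}
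This class satisfies $\Lambda_A(d)=\jmath(\gamma)$ and $\Lambda_B(d)=1_B$.
\end{proposition}

We first explain how the main results follow.

\begin{proof}[Proof of Corollary \ref{cor:B}]
If $\jmath(\gamma)=1_A$, then $d$ is a counit for $\delta$. Conversely, let $d'$ be any
counit for $\delta$. By \eqref{eq:formal} with the roles of $d$ and $d'$ exchanged,
\[
d=d\circ(\Lambda_A(d')\otimes1_B)=d'\circ(1_A\otimes\Lambda_B(d))=d'.
\]
Hence $\jmath(\gamma)=\Lambda_A(d)=\Lambda_A(d')=1_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is Proposition~\ref{prop:main}. Put $i=\jmath(\Dirac)$ and
$r=\jmath(\eta)$, so that $r\circ i=1$ and $i\circ r=\jmath(\gamma)$ by
\eqref{eq:dirac}. Take the unit $(1_B\otimes r)\circ\delta$ and the counit
$d\circ(i\otimes1_B)$. The two composites to be computed are
\[
r\circ\Lambda_A(d)\circ i\qquad\text{and}\qquad
\Lambda_B\bigl(d\circ(\jmath(\gamma)\otimes1_B)\bigr).
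\]
The first is $r\circ i\circ r\circ i=1$. The second is $\Lambda_B(d)=1_B$, because
\eqref{eq:formal} with $d'=d$ gives $d\circ(\jmath(\gamma)\otimes1_B)=d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By \eqref{eq:delta}, functoriality of descent and Lemma~\ref{lem:rank}(a),
\begin{align*}
\Lambda_A(d)&=\jmath(d)\circ\jmath(1_A\otimes e)\circ(1_A\otimes p)
=\jmath(\tilde d)\circ(1_A\otimes p)\\
&=\jmath(\alpha)\circ\jmath(s_P)\circ(1_{P\rtimes G}\otimes p)\circ\jmath(\beta)
=\jmath(\gamma).
\end{align*}

For the second identity it suffices, by \eqref{eq:GJ}, to show that
$\Lambda_B(d)\circ e=e$. We have
\begin{equation}\label{eq:chain}
\begin{aligned}
\Lambda_B(d)\circ e
&=(1_B\otimes\tilde d)\circ(\delta\otimes1_C)\\
&=(1_B\otimes\alpha)\circ s_{B\otimes P}\circ
  \bigl(\jmath(e\otimes\beta)\otimes1_C\bigr)\circ(p\otimes1_C)\\
&=(e\otimes\alpha)\circ s_{C\otimes P}\circ
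  \bigl(\jmath(1_C\otimes\beta)\otimes1_C\bigr)\circ(p\otimes1_C)\\
&=(e\otimes\alpha)\circ(1_C\otimes\beta)\circ s_C\circ(p\otimes1_C)\\
&=e\circ(1_C\otimes\gamma)=e .
\end{aligned}
\end{equation}
The first line is the definition of $d$. The second uses \eqref{eq:delta} and
$1_B\otimes s_P=s_{B\otimes P}$. For the third, write
$e\otimes\beta=(e\otimes1_P)\circ(1_C\otimes\beta)$ and apply Lemma~\ref{lem:nat}(b)
to $e\otimes1_P$. This cycle is $C$-linear for the structure maps \emph{on the
factor $P$}. By Lemma~\ref{lem:nat}(a), we may now give $C\otimes P$ the structure
map \emph{on the factor $C$} without changing $s_{C\otimes P}$. Then $1_C\otimes\beta$
is $C$-linear, and Lemma~\ref{lem:nat}(b) gives the fourth line. The last line
follows from Lemmas \ref{lem:rank}(b) and \ref{lem:gamma}.
\end{proof}

\begin{remark}\label{rem:idem}
Conditions (1) and (2) of Definition~\ref{def:gamma} alone do not single out
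$\gamma$. For $G=\Z^2$ they hold for $1+b$ whenever
$b\in\KK^G(\C,\C)\cong K_0(\mathbb T^2)$ has index zero. They do, however, imply that
a $\gamma$-element exists. If $x=\alpha\circ\beta$ satisfies them, then
$\theta=1_P\otimes x$ is invertible \cite[Section 7]{MN}. It is central and
$\beta\circ\alpha\circ\beta=\theta\circ\beta$. Hence $\alpha\circ\theta^{-1}\circ\beta$
is an idempotent satisfying (1) and (2).
\end{remark}

\section{Examples}

Higson and Kasparov \cite{HK} proved that for an a-T-menable group the class
$1\in\KK^G(\C,\C)$ factors through a proper algebra. So $\gamma=1$, and
Corollary~\ref{cor:C} follows from Corollary~\ref{cor:B}. This covers
crystallographic groups, groups acting properly and cocompactly on trees, and
cocompact lattices in $\mathrm{SO}(n,1)$ and $\mathrm{SU}(n,1)$.

A cocompact lattice in $\mathrm{Sp}(n,1)$ with $n\geq2$ has a $\gamma$-element
\cite{Kas}, but $\jmath(\gamma)\neq1_A$ by work of Skandalis \cite{Ska}. As observed
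in \cite{NP}, such a group fails to have Spanier--Whitehead duality, although
Theorem~\ref{thm:A} applies to it.

\section{An application}

The proof in \cite{NP} takes the splitting of the assembly map as an input. Here it
is a by-product: we recover the following theorem of Kasparov and Tu \cite{Kas,Tu}
for discrete groups with a $G$-compact model of $\EG$.

\begin{proposition}
Let $\gamma$ be a $\gamma$-element and $D$ a $G$-algebra. Then $\mu_D$ is split
injective, and its image is that of $\jmath(1_D\otimes\gamma)$.
\end{proposition}

\begin{proof}
For $z\in\KK(\C,D\rtimes G)$ put
\[
\nu_D(z)=(1_D\otimes\alpha)\circ s_{D\otimes P}\circ
\bigl((\jmath(1_D\otimes\beta)\circ z)\otimes1_C\bigr)\in\KK^G(C,D).
\]
Lemma~\ref{lem:rank}(a) gives $\mu_D(\nu_D(z))=\jmath(1_D\otimes\gamma)\circ z$. From
its second line on, \eqref{eq:chain} remains valid with $B$ replaced by $D$ and $e$ by
any $y\in\KK^G(C,D)$. It then reads $\nu_D(\mu_D(y))=y$. The statement in odd degree
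follows by suspending $D$.
\end{proof}

\end{document}
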